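\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{Accelerating Scaling Attractors on a Dark D-brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In dark D-brane cosmology, dark energy is the position of a hidden brane in a warped throat and dark matter lives on that brane. The model has accelerating solutions with a constant ratio of the two dark densities, but in the geometries studied so far these are saddle points, and the dark matter eventually dilutes away. We prove that for warp factors $h\propto\phi^{-m}$ with $2\le m<4$, and an explicit range of potentials, such a solution attracts every expanding flat Friedmann cosmology, with baryons and radiation included. The range of $m$ is sharp: for any other $m\ge0$, including adS$_5$, no non-negative potential supports accelerated scaling. Every solution begins in a standard radiation era, and an open set of solutions has a standard matter era of any prescribed length. We also bound the effect of the fifth force on linear perturbations from the matter era into the infinite future, without a quasi-static approximation. Each mode freezes on the attractor, and for a fast brane the total effect of the force is suppressed by the inverse square of the initial Lorentz factor.}

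\keywords{Dark energy theory, dark matter theory, string theory and cosmology}

\begin{document}
\maketitle

\section{Introduction}

Supernova distances show that the cosmic expansion is speeding up \cite{SN}, and most of the energy in the universe belongs to two components that are known only through their gravity. Dark energy and dark matter have comparable densities today, although in the standard cosmology they dilute at very different rates. If they exchange energy, the coincidence could be permanent: the universe may end on an \emph{accelerating scaling attractor}, where the ratio of the two densities is fixed by the Lagrangian \cite{Wetterich,Amendola}.

This idea meets two well-known obstacles. The first is that a coupling strong enough to sustain the attractor tends to remove the matter era. Amendola, Quartin, Tsujikawa and Waga excluded a matter era followed by accelerated scaling for a large class of scalar Lagrangians with field-dependent couplings \cite{AQTW}. The difficulty reappears in Horndeski theories \cite{ABDG} and in a recent study of the coupled dark sector of the Dark Dimension \cite{Stewart}. It can be avoided by arranging for the coupling to switch on late\footnote{Accelerating scaling attractors also occur when the energy exchange is prescribed in the fluid equations; see \cite{Halder} and references therein. Here we are concerned with models defined by an action.} \cite{ATV,Marra}. The second obstacle is that a strong coupling normally mediates a strong fifth force, which makes dark matter perturbations grow too fast (see {\it e.g.}~\cite{TNN}).

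Koivisto, Wills and Zavala \cite{KWZ} proposed a model in which the coupling is dictated by geometry. Dark matter is confined to a hidden D3-brane, whose position $\phi$ in a warped throat acts as dark energy. The induced metric then couples the two disformally \cite{Bekenstein}. For an adS$_5$ throat with a quadratic potential they found a matter scaling solution, controlled by one parameter $\Gamma_0$. It is stable for $\Gamma_0<1$, but accelerates only for $\Gamma_0>1$. For a constant warp factor they found it to be always a saddle. Van de Bruck and Teixeira \cite{vdBT} added baryons, radiation and linear perturbations to the adS$_5$ model. Working with a mildly relativistic brane, they found that the effective gravitational constant of dark matter grows at late times. In both studies accelerated scaling is only a transient.

Here we show that the same action, in a throat that is not adS$_5$, has an accelerating scaling attractor and can avoid both obstacles. We obtain four results.
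\begin{itemize}
\item We determine the fate of \emph{every} expanding flat solution for a general class of throats. For $h=h_0\phi^{-m}$ and $V=V_0\phi^{m-2}$, all solutions end in accelerated scaling if
\beq\label{window}
2<m<4\,,\qquad \frac{(m-2)^2}{4}<\Gamma_0\equiv h_0V_0<\frac{m(8-m)}{16}\,.
\eeq
As $m\to4$ this window shrinks to the point $\Gamma_0=1$ found in \cite{KWZ}.
\item Among the warp factors $h\propto\phi^{-m}$ with $m\ge0$, accelerated scaling is possible for some potential $V\ge0$ if and only if $2\le m<4$.
\item Every solution starts in a standard radiation era, and the standard matter era can last arbitrarily long.
\item The accumulated effect of the fifth force on each linear mode is finite. It is small over any given range of scales if the brane starts out fast enough.
\end{itemize}

Several ingredients are known. Power-law expansion at the speed limit of the Dirac-Born-Infeld (DBI) action goes back to \cite{ST}. For an empty brane the corresponding fixed point, and the relation between the powers in $h$ and $V$, appear in \cite{AKL,CMS}. The same relation was noted for the coupled model in \cite{KWZ}, where stability was examined for $m=4$ and $m=0$. Disformal screening at high density was found in \cite{KMZ}, and the contraction of the induced metric on a falling brane is familiar from mirage cosmology \cite{KK,EGTZ}. Finally, at infinite Lorentz factor our background equations reduce to those of a constrained, or mimetic, scalar \cite{LSV,CMV}, which has accelerated scaling solutions \cite{Dutta}. The dust in those theories is a Lagrange multiplier, so they cannot tell dark matter particles from the kinetic energy of the field. The division of energy between these two is what fails in adS$_5$. It is the main subject of this paper, together with the global dynamics and the perturbations at finite Lorentz factor.

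Section \ref{sec:setup} introduces the model. Section \ref{sec:cosmo} treats the homogeneous cosmology and Section \ref{sec:pert} its perturbations. We discuss the limits of the description in Section \ref{sec:validity} and conclude in Section \ref{sec:concl}. The perturbation equations are derived in the appendix.

\section{The general set-up}\label{sec:setup}

We set $8\pi G=1$. In estimates, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Matter on a moving brane}

Let $T=1/h(\phi)$ be the warped tension. We measure the position of the brane by the conformal depth $y$, defined by $dy=-\sqrt h\,d\phi$, and a prime denotes $d/dy$. The induced metric and the action of \cite{KWZ} are then
\beq
\bar g_{\mu\nu}=(T/T_3)^{1/2}\left(g_{\mu\nu}+\partial_\mu y\,\partial_\nu y\right),
\eeq
\beq\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{2}-T\left(\sqrt{1+(\partial y)^2}-1\right)-V\right]-\int d^4x\sqrt{-\bar g}\;\bar\rho+S_{\rm vis}\,.
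\eeq
Here $T_3$ is the unwarped tension, and $\bar\rho$ is the density of the brane matter as measured with $\bar g_{\mu\nu}$. The visible sector consists of baryons and radiation, minimally coupled to $g_{\mu\nu}$.

In a flat Friedmann universe with scale factor $a$, the brane has its own scale factor $\bar a$. The ratio $R$ of its matter density to its tension depends on $\bar a$ alone:
\beq\label{Rdef}
\bar a=a\left(\frac{T}{T_3}\right)^{1/4},\qquad R\equiv\frac{\bar\rho}{T_3}>0\,,\qquad \frac{d\log R}{d\log\bar a}=-3(1+\bar w)\,.
\eeq
The model of \cite{KWZ} has dust, $\bar w=0$. Up to the end of Section \ref{sec:power} we allow any smooth $\bar w(\bar a)\in[0,1/3]$, which includes warm matter and dark radiation. After that the brane matter is dust.

\subsection{The geometry}\label{sec:geometry}

We take $T$ and $V$ to be positive $C^2$ functions on an interval $y_-<y<\infty$, with
\beq\label{H1}
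T'\le0\,,\qquad V'<0\,,\qquad V\to\infty\ \text{ as }y\to y_-\,.
\eeq
Deep in the throat, as $y\to\infty$, we assume
\beq\label{H2}
V\to0\,,\qquad -y^3V'\to2b>0\,,\qquad -\frac{\log T}{4\log y}\to q\in\left(\tfrac12,\infty\right].
\eeq
In particular $y^2V\to b$ and $y^2T\to0$. We will often use, in place of $b$, the number
\beq\label{pdef}
p=\frac{1+\sqrt{1+3b}}{3}>\frac23\,,\qquad p(3p-2)=b\,.
\eeq

The main example is $h=h_0\phi^{-m}$, $V=V_0\phi^{m-2}$ with $m>2$. In this case
\beq\label{power}
y=\frac{2\sqrt{h_0}}{m-2}\,\phi^{1-m/2},\quad V=\frac{b}{y^2}\,,\quad T\propto y^{-4q},\quad b=\frac{4\Gamma_0}{(m-2)^2}\,,\quad q=\frac{m}{2(m-2)}\,.
\eeq
For $m=2$ we have $y=\sqrt{h_0}\log(\phi_0/\phi)$ and $q=\infty$. An admissible potential, which becomes a mass term at large $\phi$, is
\beq\label{logpot}
V=\frac{b}{h_0\log^2(1+\phi_0/\phi)}\,.
\eeq
The values $m=4,3,2$ have a simple origin. They give the harmonic warp factor of D3-branes that are localised, smeared over one transverse direction, or smeared over two.

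\section{Scaling cosmology}\label{sec:cosmo}

\subsection{Field equations}

Write $v=\dot y$, $\gamma=(1-v^2)^{-1/2}$ and $u=\gamma v$. With a lapse $\mathcal N$, the homogeneous Lagrangian of the dark sector is that of a relativistic particle,
\beq\label{lag}
\mathcal L=-a^3M\sqrt{\mathcal N^2-\dot y^2}+\mathcal N a^3(T-V)\,,\qquad M\equiv T(1+R)\,.
\eeq
Varying $\mathcal N$ and $a$, and then setting $\mathcal N=1$, gives the dark energy density and pressure in total as $K+V$ and $P-V$, where
\beq\label{KP}
K=(\gamma-1)T+\rho\,,\qquad \rho=\gamma TR\,,\qquad P=\frac{(\gamma-1)T}{\gamma}+\frac{\bar w\rho}{\gamma^2}\,,\qquad 0\le P\le\frac K\gamma\,.
\eeq
Here $\rho$ is the dark matter density and $\rho_\phi=(\gamma-1)T+V$ is the density of the field. For dust $\rho\propto\gamma T^{1/4}a^{-3}$, as in \cite{KWZ}. With baryons $\rho_b\propto a^{-3}$ and radiation $\rho_r\propto a^{-4}$, the Friedmann and continuity equations are
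\begin{align}
3H^2&=K+V+\rho_b+\rho_r\,,\label{F1}\\
-2\dot H&=K+P+\rho_b+\tfrac43\rho_r\,,\label{F2}\\
\dot K&=-3H(K+P)-V'v\,.\label{cont}
\end{align}
We consider expanding solutions and write $N=\log a$, $\epsilon=-\dot H/H^2$ and $\Omega=\rho/3H^2$, with similar fractions for the other components. The total equation of state is $w_T=-1+2\epsilon/3$.

Varying $y$ gives $d(a^3Mu)/dt=a^3(T'-V'-\partial_yM/\gamma)$. By (\ref{Rdef}),
\[
3M+a\,\partial_aM=3T(1-\bar wR)\,,\qquad \partial_yM=T'\left[1+\tfrac14(1-3\bar w)R\right].
\]
Using $uv+1/\gamma=\gamma$, the equation of motion becomes
\beq\label{ueq}
M\dot u=-3HT(1-\bar wR)\,u+|T'|\left[\gamma-1+\tfrac14(1-3\bar w)\gamma R\right]-V'\,.
\eeq
Together with $\dot a=aH$ and $\dot y=v$, this is a regular first order system for $(a,y,u)$.

\subsection{Phase space analysis}

Linearising about fixed points gives only local information. We instead follow an arbitrary trajectory, using the signs of the terms in (\ref{ueq}).

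\subsubsection{General behaviour}\label{sec:general}

Assume (\ref{H1}) and (\ref{H2}), and take any initial data at a time $t_0$.

\paragraph{(a) The brane falls down the throat.}
By (\ref{F2}), $H\le H(t_0)$. Hence $V$ is bounded, and $y$ stays away from $y_-$. On a finite time interval $a$ and $y$ are bounded, and so is $u$, because $(\gamma-1)T\le3H^2$. The solution therefore exists for all $t>t_0$.

The second term on the right of (\ref{ueq}) is non-negative and the third is positive. Thus $\dot u>0$ at $u=0$, and once $u$ is positive it stays positive. Suppose that $y$ were bounded above. Then $V$, $|V'|$ and $T$ would be bounded above and away from zero, so $H\ge c$, $\bar a\to\infty$ and $R\to0$. At late times (\ref{ueq}) would give $\dot u\ge c$ for $u\le0$, and $\dot u\ge c-3H(t_0)u$ for $u>0$. This implies $\liminf u>0$, which contradicts the boundedness of $y$. So $y$ is unbounded, $u$ is eventually positive, and $y\to\infty$.

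\paragraph{(b) The depth is bounded in Hubble units.}
At late times define $X=Hy$ and $d\tau=dt/y$. Since $y\le t+C$, the time $\tau$ runs to infinity. From (\ref{F1}) and (\ref{F2}),
\beq\label{Xeq}
\frac{dX}{d\tau}=vX-\frac12\left(3X^2-y^2V\right)-\frac{y^2}{2}\left(P+\frac{\rho_r}{3}\right).
\eeq
Dropping the last term and using $v<1$ and (\ref{pdef}), we get
\beq\label{Xup}
\frac{dX}{d\tau}\le-\frac12(X-p)(3X+3p-2)+\frac12\left(y^2V-b\right).
\eeq
As $y^2V\to b$, it follows that $\limsup X\le p$.

\paragraph{(c) The motion becomes ultra-relativistic.}
For $u>0$, equation (\ref{ueq}) implies
\beq
y^2M\,\frac{du}{d\tau}\ge y^3|V'|-3X\,(y^2T)\,u\,.
\eeq
The coefficient on the left is bounded, since $y^2M\le y^2T+3X^2$. On the right, $y^3|V'|\to2b$ and $y^2T\to0$. So for any $U>0$ there is a time after which $du/d\tau\ge c$ whenever $u\le U$. Then $u$ passes $U$ and never returns below it. Hence $\gamma\to\infty$, $v\to1$ and $y/t\to1$. Also $y^2P\le3X^2/\gamma\to0$.

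\paragraph{(d) The expansion becomes a power law.}
Inserting $\rho_r\le3H^2-V$ in (\ref{Xeq}) gives
\[
\frac{dX}{d\tau}\ge X-2X^2+\frac{2b}{3}+o(1)\,.
\]
Therefore $\liminf Ht=\liminf X>1/2$, and $y^2\rho_r\propto y^2a^{-4}\to0$. All the terms dropped in (\ref{Xup}) now tend to zero, so it holds as an equality up to $o(1)$. Since $3X+3p-2>3p-2>0$, we conclude that $X\to p$ and $a=t^{p+o(1)}$. As $p>2/3$, the baryon fraction also tends to zero. Thus
\beq\label{limits}
\frac{V}{3H^2}\to\frac{b}{3p^2}=1-\frac{2}{3p}\,,\qquad \frac{K}{3H^2}\to\frac{2}{3p}\,,\qquad w_T\to-1+\frac2{3p}\,.
\eeq

\paragraph{(e) The induced metric decides which component carries $K$.}
From (\ref{KP}), (\ref{Rdef}) and (\ref{H2}),
\beq
\frac{K}{\rho}=1+\frac{1-1/\gamma}{R}\,,\qquad \frac{\log\bar a}{\log t}\to p-q\,.
\eeq
If $p<q$ the brane contracts, $R\to\infty$ and $\rho/K\to1$. If $p>q$ it expands, $R\to0$ and $\rho/K\to0$.

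\medskip
We have therefore shown the following. \emph{Under (\ref{H1}) and (\ref{H2}), every expanding flat solution exists for all future time, has $\gamma\to\infty$ and $Ht\to p$, and satisfies (\ref{limits}). Its dark matter fraction obeys}
\beq\label{main}
\Omega\to\begin{cases}2/(3p)&\text{if }p<q\quad\text{(matter scaling)},\\ 0&\text{if }p>q\quad\text{(kinetic scaling)}.\end{cases}
\eeq
\emph{In particular, accelerated matter scaling is the global attractor when $1<p<q$.}

The limit does not depend on $\bar w$. Even massless brane matter ends up as pressureless dark matter, because its pressure in (\ref{KP}) is divided by $\gamma^2$.

\subsubsection{Power-law throats}\label{sec:power}

For the family (\ref{power}) we have $\Gamma_0=(m-2)^2p(3p-2)/4$, which increases with $p$. It equals $(m-2)^2/4$ at $p=1$ and $m(8-m)/16$ at $p=q$. Moreover $q>1$ exactly when $m<4$. The condition $1<p<q$ is therefore the window (\ref{window}), and within it
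\beq
\Omega\to\Omega_\infty=\frac{2}{1+\sqrt{1+12\Gamma_0/(m-2)^2}}\,,\qquad w_T\to\Omega_\infty-1\,.
\eeq
For example, $m=5/2$ and $\Gamma_0=35/54$ give $p=20/9$ and $q=5/2$, so that $\Omega_\infty=0.3$ and $w_T\to-0.7$. For $m=2$ with the potential (\ref{logpot}), every $b>1$ gives an accelerating scaling attractor.

In adS$_5$ we have $q=1$, so the thresholds for acceleration and for stability coincide. There (\ref{main}) reproduces the exchange of stability at $\Gamma_0=1$ found in \cite{KWZ}, and shows that the attractor on either side is global.

\subsubsection{Other powers and potentials}\label{sec:nogo}

One may ask whether a different potential would rescue adS$_5$. Let $h=h_0\phi^{-m}$ on $\phi>0$, with any $m\ge0$, and let $V\ge0$ be any $C^2$ potential. From now on the brane matter is dust. Since $v^2\le2(\gamma-1)$, the Friedmann equation gives
\beq\label{speed}
\dot\phi^2=Tv^2\le2(\gamma-1)T\le6H^2\,.
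\eeq

Suppose that some solution shows accelerated scaling as $t\to\infty$, in the weak sense that $w_T\to w<-1/3$ and $\liminf\Omega>0$. Since $1+w_T\ge\Omega$, we have $w>-1$. Thus $Ht\to p$, where now $p\equiv2/[3(1+w)]>1$.

By (\ref{speed}), $\phi\le C\log t$, and so $T\le t^{o(1)}$. On the other hand $\rho\propto\gamma T^{1/4}a^{-3}$ is at least $c\,t^{-2}$. Hence $\gamma\ge t^{3p-2+o(1)}\to\infty$, and $T\le3H^2/(\gamma-1)\to0$. This excludes\footnote{For $m=0$, (\ref{speed}) bounds $\gamma$ to the future on every expanding solution. None of them can therefore approach the ultra-relativistic fixed points listed for this case in \cite{KWZ}.} $m=0$, and for $m>0$ it forces $\phi\to0$. It follows that $v\to+1$ and $y/t\to1$. For $m<2$ the tip lies at finite $y$, so we must have $m\ge2$.

Next, $R=\rho/(\gamma T)\ge(1-1/\gamma)\,\Omega$ is bounded away from zero, so $\bar a$ is bounded. This requires $p\le q$, with $q$ as in Section \ref{sec:geometry}. Since $p>1$, we get $m<4$. Finally, $P$ and $\rho_r$ are negligible compared with $H^2$. Hence $V/3H^2\to-w$, which means $y^2V\to p(3p-2)$.

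Thus \emph{accelerated scaling requires $2\le m<4$, a potential with $y^2V\to p(3p-2)$, and $1<p\le q$}. The range of throats found above, and the asymptotic form of the potential, cannot be enlarged. Table \ref{tab} collects the results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Warp factor & Potential & Accelerated scaling & $\Omega_\infty$\\ \hline\hline
$m\ge4$ & any $V\ge0$ & never & --\\ \hline
$2<m<4$ & $V_0\phi^{m-2}$ & global attractor in (\ref{window}) & $\left(\frac{4(m-2)}{3m},\frac23\right)$\\ \hline
$m=3$ & $V_0\phi$ & global attractor for $\frac14<\Gamma_0<\frac{15}{16}$ & $\left(\frac49,\frac23\right)$\\ \hline
$m=2$ & (\ref{logpot}) & global attractor for $b>1$ & $\left(0,\frac23\right)$\\ \hline
$0\le m<2$ & any $V\ge0$ & never & --\\ \hline
\end{tabular}
\caption{Accelerated matter scaling for $h\propto\phi^{-m}$, and the range of the final dark matter fraction.\label{tab}}
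\end{table}

\subsection{The radiation and matter eras}\label{sec:past}

We now follow an arbitrary solution into the past. Let $m\ge2$ and $V\ge0$, and let baryons and radiation be present. Since $H\ge c\,a^{-3/2}$, the solution extends back only to a finite time $t_-$, and $t-t_-\le Ca^{3/2}$. Because $|v|<1$, the depth has a finite limit $y_0$ as $t\to t_-$.

This limit corresponds to a finite, non-zero $\phi$. For $m=2$ this is immediate. For $m>2$ we must exclude $y_0=0$. In that case $y\le t-t_-\le Ca^{3/2}$, so $\phi\to\infty$ and $\phi\ge c\,a^{-3/(m-2)}$. But (\ref{speed}) gives $\phi\le C+\sqrt6\log(1/a)$. This forces $a\to0$ and then contradicts the lower bound.

It follows that $a\to0$ at $t_-$. Otherwise the bound $H^2\le Ca^{-6}$, which follows from $w_T\le1$, would keep $(a,y,u)$ in a compact set, and the solution could be continued. Near $t_-$ we have $1/R\le Ca^3$, so (\ref{ueq}) gives
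\beq
|\dot u|\le C\left(1+Ha^3\right)(1+|u|)\,.
\eeq
The coefficient is integrable, since $Ha^3dt=a^2da$. By Gronwall's inequality $u$ is bounded, and hence has a finite limit.

So \emph{on every solution, $\rho_\phi$ has a finite limit and $a^3\rho$ has a positive limit at the big bang}. The universe starts radiation dominated, and the dark matter dilutes in the standard way.

To see how long this behaviour lasts, take the family (\ref{power}). From (\ref{ueq}) and $a^3\rho\propto\gamma T^{1/4}$,
\beq
\beta\equiv\frac{d\log(a^3\rho)}{dN}=-\frac{v}{\gamma MH}\left[3HTu+T'\left(\tfrac34\gamma-1\right)+V'\right],
\eeq
which agrees with the coupling $Q_0$ of \cite{KWZ}. Therefore
\beq\label{betabound}
|\beta|\le\frac3R+\frac{3q}{XR}+\frac{2V}{X\rho}\,,\qquad \Omega_\phi\le\frac1R+\frac{b}{3X^2}\,.
\eeq
For small $\delta$, consider the open region $R>1/\delta$, $X>1/\delta$, $\rho>V$. Inside it $\beta=O(\delta)$, and
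\begin{gather}
\frac{d\log R}{dN}=-3+\frac{3qv}{X}\,,\qquad \frac{d\log(\rho/V)}{dN}=-3+\beta+\frac{2v}{X}\,,\label{rates}\\
\frac{d\log X}{dN}=\frac vX-\epsilon\,,\qquad \frac32\left(1-\frac{b}{3X^2}\right)\le\epsilon\le3\,.
\end{gather}
All three logarithmic derivatives lie between $-4$ and $-1$. A solution that is in the region at some time was therefore in it at all earlier times, with $1/R$ and $1/X$ decaying exponentially in $N$ towards the past. Integrating (\ref{betabound}), we find that \emph{$a^3\rho$ has been constant up to a relative error $O(\delta)$, and $\Omega_\phi=O(\delta)$, ever since the big bang}. Towards the future, data with large enough $R$, $X$ and $\rho/V$ stay in the region for any prescribed number of e-folds. If $\Omega_r$ is small, these e-folds form a standard matter era.

Such data exist for every value of $\gamma$. Indeed, since $y^2T=4\phi^2/(m-2)^2$, the Friedmann constraint reads
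\beq\label{data}
\frac{4\phi^2}{(m-2)^2}\,(\gamma-1+\gamma R)=3X^2(1-\Omega_b-\Omega_r)-b\,.
\eeq
We may choose $X$, $R$, $\gamma$, $\Omega_b$ and $\Omega_r$ freely, provided the right-hand side is positive, and solve for $\phi$.

The reason for the matter era is the speed limit. In a Hubble time the brane changes its depth by a fraction of at most $1/X$, so the potential cannot release its energy until $H^{-1}$ is comparable to $y_0$. There is no conflict with \cite{AQTW}, where the coupling depends on the field alone.

\section{Structure formation}\label{sec:pert}

On the attractor $\beta=3-2/p$, so the energy transfer is strong. We now show that the accompanying force can nevertheless be weak. We start at a time $N_1$ in or after the matter era, keep the baryons and neglect radiation. A subscript $1$ denotes a value at $N_1$.

\subsection{Perturbation equations}

For $v>0$ we can choose slices on which $\delta y=0$, and write
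\beq\label{metric}
ds^2=-(1+2A)dt^2+2\partial_i\psi\,dt\,dx^i+a^2(1+2\zeta)\,d\mathbf x^2\,.
\eeq
Let the dark matter have four-velocity $U_i=\partial_i\sigma$ and number density contrast $\delta_n$. For a mode of wavenumber $k$, define
\[
\chi=H\psi\,,\qquad s=H\sigma\,,\qquad \nu=\delta_n+3\zeta\,,\qquad \xi=\frac{k}{aH}\,,
\]
and similarly $s_b$ and $\nu_b$ for the baryons. The Newtonian potential is $\Phi=-\zeta-\chi$. As shown in Appendix \ref{app}, the exact linear equations are
\begin{align}
\frac{d\zeta}{dN}&=A+\frac32(\Omega s+\Omega_bs_b)\,,&\frac{d\chi}{dN}&=-(1+\epsilon)\chi-\zeta-A\,,\label{p1}\\
\frac{d(\Omega s)}{dN}&=-(3-\epsilon)\,\Omega s-\Omega A\,,&\frac{d\nu}{dN}&=\xi^2(s-\chi)\,.\label{p2}
\end{align}
The baryons also obey (\ref{p2}), whose first equation is then equivalent to $ds_b/dN=-\epsilon s_b-A$. The system is closed by
\beq\label{Aeq}
\left(1+\frac1R\right)\Omega\,u^2A=\Omega(\nu-3\zeta-3s)+\Omega_b(\nu_b-3\zeta-3s_b)-\frac23\xi^2(\zeta+\chi)\,.
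\eeq

Observers at rest in these slices have acceleration $\partial_iA$. Thus $A$ is the potential of the fifth force, and we call a solution of (\ref{p1}) and (\ref{p2}) with $A$ set to zero \emph{force-free}. In the force-free growing mode, $s=s_b=0$ and $\zeta$ is constant. Dark matter and baryons fall together along geodesics, as in interacting vacuum models \cite{WDW}, and
\beq\label{free}
\Phi=-\zeta\left(1-\frac Ha\int^t a\,dt\right).
\eeq
This is the same functional of $a(t)$ as in $\Lambda$CDM. It equals $-3\zeta/5$ in the matter era and tends to $-\zeta/(1+p)$ on the attractor.

\subsection{The effect of the fifth force}\label{sec:force}

Suppose that $v>0$ and $\gamma\ge3$ for $N\ge N_1$. Then $0\le\epsilon\le2$, by (\ref{KP}) and (\ref{F2}). Define
\begin{gather}
S=\max\left\{|\zeta|,\,|\chi|,\,|s|,\,|s_b|,\,\frac{|\nu|}{1+\xi^2},\,\frac{|\nu_b|}{1+\xi^2}\right\}_{N=N_1},\\
J(N)=S+\int_{N_1}^N|A|\,d\tilde N\,,\qquad L(N)=\int_{N_1}^N\frac{\xi^2}{\Omega}\,d\tilde N\,.
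\end{gather}

We first treat $A$ as a given source. Since $3-\epsilon\ge1$ and $\Omega+\Omega_b\le1$, the first equation in (\ref{p2}) gives
\[
\Pi\equiv\Omega|s|+\Omega_b|s_b|\le Se^{N_1-N}+\int_{N_1}^Ne^{\tilde N-N}|A|\,d\tilde N\,.
\]
Hence $\Pi\le J$ and $\int_{N_1}^N\Pi\,d\tilde N\le J$. Also $|s_b|\le J$, because $\epsilon\ge0$. We now integrate the equations for $\zeta$, $\chi$ and $\nu$ in turn. Using $1+\epsilon\ge1$, $\Omega\le1$ and the fact that $J$ does not decrease, we obtain
\beq\label{bounds}
|\zeta|\le\tfrac52J\,,\qquad|\chi|\le\tfrac72J\,,\qquad|\nu|,\,|\nu_b|\le(1+\xi_1^2)S+\tfrac92LJ\,.
\eeq
Substituting in (\ref{Aeq}) gives
\[
\Omega u^2|A|\le\left(\tfrac{23}{2}+\xi_1^2+4\xi^2+\tfrac92L\right)J\,.
\]
Since $|A|=dJ/dN$, Gronwall's inequality yields
\beq\label{Ik}
\int_{N_1}^\infty|A|\,dN\le S\left(e^{I_k}-1\right),\qquad I_k\equiv12\int_{N_1}^\infty\frac{1+\xi_1^2+\xi^2+L}{\Omega\,(\gamma^2-1)}\,dN\,.
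\eeq

Let $\Delta$ denote the difference between the true solution and the force-free one with the same data at $N_1$. The difference solves (\ref{p1}) and (\ref{p2}) with zero data and source $A$. So (\ref{bounds}) applies to it with $S=0$ and with $J$ replaced by $\int|A|\,dN$. Therefore, \emph{for every $k$ and all $N\ge N_1$,}
\beq\label{diff}
|\Delta\Phi|\le6S\left(e^{I_k}-1\right),\qquad|\Delta\nu|,\,|\Delta\nu_b|\le\tfrac92\,LS\left(e^{I_k}-1\right).
\eeq
The factor $L$ is the ordinary gravitational growth: in the matter era $\xi^2\propto a$, and $L$ grows at the same rate.

Now take any solution with $1<p<q$. By Section \ref{sec:general} the assumptions above hold from some time onwards, and $\Omega$ has a positive limit. Moreover $\xi$ decays exponentially in $N$, while $\gamma\propto\rho a^3T^{-1/4}$ grows at least exponentially. So $L(\infty)$ and $I_k$ are finite for every $k$.

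It follows that $A$ and $\Pi$ are integrable, and hence that $\zeta$ has a limit $\zeta_\infty$. As $\epsilon\to1/p$, the damped equations in (\ref{p1}) and (\ref{p2}) give $s,s_b\to0$ and $\chi\to-p\,\zeta_\infty/(1+p)$. The derivatives of $\nu$ and $\nu_b$ are integrable because $L(\infty)$ is finite. Thus \emph{every scalar mode freezes on the attractor: the number density contrasts converge, and $\Phi\to-\zeta_\infty/(1+p)$}.

\subsection{A brane that starts fast}\label{sec:fast}

It remains to show that $I_k$ can be small when $N_1$ lies early in the matter era. Take the family (\ref{power}) in the window (\ref{window}), so that $b>1$ and $q>p>1$. Fix $X_1$, $R_1$ and $\Omega_{b,1}$, which also fixes $y_1^2K_1>0$. Take $v_1>0$ and let $\gamma_1$ be large. By (\ref{data}), this amounts to starting at a small field value, $\phi_1\sim\gamma_1^{-1/2}$. In this subsection the constants do not depend on $\gamma_1$ or $k$.

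The velocity stays positive, so $Y\equiv y/y_1$ increases. From (\ref{F1}) and (\ref{Xup}),
\beq
1/\sqrt3<X\le X_+\equiv\max(X_1,p)\,.
\eeq
Since $d\log a/d\log y=X/v$, we have $a\ge a_1Y^{1/\sqrt3}$. The two terms of $M$ scale as $T\propto Y^{-4q}$ and $TR\propto Y^{-q}a^{-3}$. Hence $M\le M_1Y^{-1-\sqrt3}$.

As long as $\gamma\ge3$, equation (\ref{cont}) gives
\[
\frac{d(y^2K)}{d\tau}=2vy^2K-3Xy^2(K+P)+2bv\ge b-4X_+\,y^2K\,,
\]
so that $y^2K\ge c$. Now $\gamma M=K+T$, and $T_1\le K_1/2$, so $y_1^2M_1\le C/\gamma_1$. It follows that
\beq\label{gammalow}
\gamma\ge\frac KM\ge c\,\gamma_1\,Y^{\sqrt3-1}\,.
\eeq
For large $\gamma_1$ the right-hand side exceeds $3$. So $\gamma$ never falls to $3$, and (\ref{gammalow}) holds at all later times.

Next fix $p_*$ with $p<p_*<q$. For large $\gamma_1$, (\ref{gammalow}) gives $qv\ge p_*$ at all times. By (\ref{Xup}), $X\le p_*$ after an interval of $\tau$ that is bounded independently of $\gamma_1$. From (\ref{rates}), $d\log R/d\tau=3(qv-X)$. Hence $R\ge c$, and
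\[
\Omega\ge\frac{R}{1+R}\,\frac{y^2K}{3X^2}\ge c\,.
\]
Finally,
\[
\xi^2=\xi_1^2\left(\frac{X_1a_1Y}{Xa}\right)^2\le C\xi_1^2\,Y^{2-2/\sqrt3}\le C\xi_1^2\,Y\,,
\]
and $dN\le C\,dY/Y$, so that $L\le C\xi_1^2Y$ as well. Inserting these bounds in (\ref{Ik}), we find
\beq\label{small}
I_k\le C\,\frac{1+\xi_1^2}{\gamma_1^2}\int_1^\infty Y^{3-2\sqrt3}\,\frac{dY}{Y}\le\frac{C}{\gamma_1^2}\left(1+\frac{k^2}{a_1^2H_1^2}\right).
\eeq

We can now combine this with Section \ref{sec:past}. First choose $X_1$ and $R_1$ large enough to give a matter era of the desired length. Then choose $\gamma_1$ large enough to make (\ref{small}) small up to a given $k_{\max}$. \emph{The result is an open set of cosmologies that pass from a standard matter era to the accelerating scaling attractor, while all modes with $k\le k_{\max}$ remain force-free to any prescribed accuracy, in the sense of (\ref{diff}), for all later time.} The late growth of the force reported in \cite{vdBT} was found for $\gamma$ close to one, where there is no such suppression.

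\section{Range of validity}\label{sec:validity}

The results above are statements about the classical action (\ref{action}). Three limitations should be kept in mind.

Firstly, we have not constructed a compactification that produces the required throat and potential. A real throat has finite depth, and a smeared warp factor holds only at distances larger than the smearing scale. The probe approximation also limits $\gamma$ \cite{ST}. In a string embedding, scaling would last only while these approximations hold.

Secondly, the brane contracts on the attractor, with $\bar a=a^{1-q/p+o(1)}$ for finite $q$. Its matter returns to densities far above the tension, which it also has in the early universe of this model. As a rough estimate, if the dust description held while the brane expanded by a factor $Z$, it holds again for $\log Z/(q/p-1)$ e-folds of scaling. This is $8\log Z$ in the example of Section \ref{sec:power}. Thermal and peculiar momenta on the brane grow as $1/\bar a$ and eventually become relativistic. The background attractor survives such heating, since (\ref{main}) holds for $0\le\bar w\le1/3$. Section \ref{sec:pert}, however, assumes dust and small velocities in the brane frame. Once $\bar wR>1$ the pressure on the brane exceeds its tension, and we would expect a gradient instability.

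Thirdly, the perturbation bounds are linear and are not uniform in $k$. They do not exclude a large amplification of modes with $k\gg\gamma aH$. We have also made no fit to observations.

\section{Conclusions}\label{sec:concl}

We have determined the global dynamics of dark D-brane cosmology for a broad class of throats. Two exponents control the outcome. The potential sets the expansion, $a\sim t^p$, and the throat sets the redshift of the brane, $T^{1/4}\sim t^{-q}$. The universe accelerates if $p>1$, and dark matter keeps the fraction $2/(3p)$ of the total density if $p<q$. The adS$_5$ throat has $q=1$, which explains why accelerated scaling was a transient in \cite{KWZ,vdBT}. No non-negative potential changes this. For $2\le m<4$ both conditions can be met, and accelerated scaling is then the fate of every expanding flat solution.

The speed limit of the brane is also what removes the two usual obstacles. It prevents energy transfer while the universe is younger than the conformal depth of the brane, which leaves room for standard radiation and matter eras. It also suppresses the fifth force by $1/\gamma^2$ while leaving the energy transfer of order one.

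The final ratio of dark matter to dark energy is fixed by the Lagrangian, although the time of the transition still depends on the initial depth $y_0$. The natural next steps are to confront the fast-brane regime with cosmological data, and to look for compactifications that realise the cases $m=3$ and $m=2$.

\appendix
\section{Derivation of the perturbation equations}\label{app}

We work to first order in the metric (\ref{metric}), with $y=y(t)$. A dark matter particle has the Lagrangian
\beq
-\mu\sqrt{1+2A-v^2-2\partial_i\psi\,\dot x^i-a^2(1+2\zeta)\,\dot{\mathbf x}^2}\,,\qquad\mu\propto T^{1/4}\,.
\eeq
Its momentum is $\mu\gamma(\partial_i\psi+a^2\dot x^i)=\mu\gamma\,\partial_i\sigma$, and the force on it is $-\mu\gamma\,\partial_iA$. Since $\mu\gamma\propto a^3\rho$, the equation of motion and the conservation of particle number are
\beq\label{a1}
\frac{d}{dt}\left(a^3\rho\,\sigma\right)=-a^3\rho A\,,\qquad\dot\delta_n+3\dot\zeta=\frac{k^2}{a^2}(\sigma-\psi)\,.
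\eeq
The same equations hold for the baryons, for which $a^3\rho_b$ is constant. Using $\Omega s=\rho\sigma/3H$, we obtain (\ref{p2}).

The dark matter stress tensor is $\rho\,U_\mu U_\nu$, with $\rho=\gamma\mu n$ to this order, where $n$ is the number density measured with $g_{\mu\nu}$ \cite{KWZ}. The field has density $(\gamma-1)T+V$ and carries no momentum in this gauge. Neither component has anisotropic stress. The local Lorentz factor is $[1-v^2/(1+2A)]^{-1/2}$, so $\delta\gamma=-\gamma u^2A$, and
\beq\label{a2}
\delta\rho_{\rm tot}=-\gamma Mu^2A+\rho\,\delta_n+\rho_b\delta_b\,,\qquad\gamma M=\rho\left(1+\frac1R\right).
\eeq
The momentum constraint, the traceless spatial equation and the Hamiltonian constraint take their standard forms,
\begin{gather}
\dot\zeta-HA=\tfrac12(\rho\sigma+\rho_b\sigma_b)\,,\qquad\dot\psi+H\psi+\zeta+A=0\,,\label{a3}\\
\tfrac12\,\delta\rho_{\rm tot}=3H(\dot\zeta-HA)+\frac{k^2}{a^2}(\zeta+H\psi)\,.\label{a4}
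\end{gather}
Equations (\ref{a3}) are (\ref{p1}). Inserting (\ref{a2}) and the first of (\ref{a3}) in (\ref{a4}), and dividing by $3H^2/2$, gives (\ref{Aeq}). The remaining two equations, the spatial trace and the equation for $y$, follow from these by the Bianchi identities when $k\neq0$ and $v\ne0$.

\end{document}
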